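\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\op}{\operatorname}
\newcommand{\m}{\mathbb}
\begin{document}
\title{Invariant Almost Complex Structures on Quasitoric Manifolds:
a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kustarev's theorem that a quasitoric manifold has a
$T^n$-invariant almost complex structure exactly when it has a positive
omniorientation. We take a constant complex structure over the orbit polytope
and deform it once along each face. No obstruction cochains or cohomology
groups are needed.
\end{abstract}

\section{Introduction}

Let the torus $T^n$ act smoothly on a closed orientable manifold $M$ of
dimension $2n$. The manifold is called {\it quasitoric}
(\cite{davis}, \cite{buchpanov}) when two conditions hold:
\begin{enumerate}
\item the action is {\it locally standard}: $M$ is covered by invariant open
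sets, each equivariantly diffeomorphic, up to an automorphism of $T^n$, to an
invariant open subset of $\m C^n$ with the coordinatewise action;
\item the orbit space is identified, as a manifold with corners, with a simple
$n$-dimensional polytope $P$.
\end{enumerate}

Write $\pi:M\to P$ for the orbit map and $F_1,\ldots,F_m$ for the facets
(faces of codimension one) of $P$. Each $M_j=\pi^{-1}(F_j)$ is a submanifold of
codimension two, called {\it characteristic}; its normal bundle is denoted by
$\xi_j$. To choose an {\it omniorientation} is to orient $M$ and every $M_j$,
or equivalently $M$ and every $\xi_j$.

The fixed points of the action lie over the vertices of $P$. At a fixed point
the tangent space is the direct sum of the fibers of $n$ bundles $\xi_j$, so an
omniorientation orients this space in two ways. The {\it sign} of the point is
$+1$ when the two orientations agree and $-1$ otherwise. An omniorientation
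with all signs equal to $+1$ is {\it positive}.

Davis and Januszkiewicz asked how to tell from the characteristic map of $M$
whether $M$ has an invariant almost complex structure
(\cite{davis}, Prob.~7.6). The signs can be computed from that map
(\cite{panov}), so the following theorem of Kustarev answers the question.

\medskip\noindent
{\bf Theorem 1 (\cite{kustarev})} {\it A $T^n$-invariant almost complex
structure exists on a quasitoric manifold $M$ if and only if some
omniorientation of $M$ is positive.}
\medskip

This paper gives a simpler proof of Theorem 1. The structure we obtain is
smooth, induces any prescribed positive omniorientation, and is orthogonal for
any prescribed invariant metric.

\section{Remarks and examples}

A positive omniorientation defines a stably complex structure whose top Chern
number is $\chi(M)$ (\cite{panov}). By \cite{thomas} this gives an almost
complex structure on $M$, but says nothing about invariance. Civan stated
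Theorem 1 in 2003 with an argument of this kind (\cite{civan}, Th.~2.4).
However, the Euler number criterion splits the stable structure only after a
deformation, and it is not shown there that the deformation can be made
invariant. According to \cite{kustarev}, Dobrinskaya proved the theorem for
$n\leqslant 7$.

Kustarev's proof extends a structure from each skeleton of $P$ to the next.
After a separate argument for the edges, it assigns to each $i$-dimensional
face an obstruction in $\pi_{i-1}(SO(2i)/U(i))$. It then identifies the
coefficient groups of different faces, checks that the identification is
independent of choices, proves that the obstructions form a cocycle, and uses a
primitive of this cocycle to correct the previous step (Lemmas 3.3--3.10 of the
arXiv version). Ganguli and Poddar follow the same scheme for orbifolds
(\cite{gp}, Th.~3.1), and Poddar and Sarkar apply Kustarev's result to more
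general torus manifolds (\cite{ps}, Th.~5.1).

Low dimensions show why corrections are needed in that approach. If $n=2$, the
metric and the omniorientation determine the structure over the boundary of the
polygon $P$. This gives a loop in $SO(4)/U(2)=S^2$, and any disc bounding it
will do. If $n=3$, each two-dimensional face can be filled in this way, but the
fillings differ by elements of $\pi_2(S^2)=\m Z$. A bad choice produces an
essential map of $\partial P$ to $SO(6)/U(3)=\m CP^3$, which does not extend
to $P$.

In the proof below the structure is defined over the whole of $P$ from the
start, and is only changed by homotopies. A bad choice therefore cannot occur,
and there is nothing to correct. Vertices, edges and higher faces are all
handled by the same step.

Apart from the local model, we use one fact about quasitoric manifolds. It is
part of their basic description as quotients of $T^n\times P$, and it is also
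the starting point of \cite{kustarev}.

\medskip\noindent
{\bf Proposition 2.1 (\cite{davis}, Lemma 1.4 and Prop.~1.8)} {\it The orbit
map $\pi$ has a continuous section $\iota:P\to M$.}
\medskip

From homotopy theory we use the triviality of vector bundles over a ball, the
vanishing of $\pi_i(S^k)$ for $i<k$, the homotopy extension property of CW
pairs, and the relative homotopy lifting property of fiber bundles (for the
last three see \cite{hatcher}, Cor.~4.9, Prop.~0.16 and Prop.~4.48).

\section{Proof of Theorem 1}

Suppose first that $J$ is an invariant almost complex structure. Along $M_j$,
the tangent bundle $\tau(M_j)$ consists of the vectors of $\tau(M)$ fixed by a
circle subgroup, so $J$ preserves it. Thus $J$ orients $M$ and each
$\xi_j=\tau(M)|_{M_j}/\tau(M_j)$. At a fixed point $v$ the natural isomorphism
$\tau_v(M)\to\bigoplus_{M_j\ni v}\xi_j|_v$ is complex linear, so $v$ has sign
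$+1$.

For the converse, fix a positive omniorientation $o$.

\subsection{Notations}

Choose an invariant Riemannian metric on $M$ and identify $\xi_j$ with
$\tau(M_j)^{\bot}$. Let $E=\iota^*\tau(M)$, an oriented Euclidean vector bundle
over $P$. We keep the name $\xi_j$ for the oriented plane subbundle
$\iota^*\xi_j\subset E|_{F_j}$.

For every $x\in P$ there is an orthogonal decomposition
\begin{equation}\label{split}
E_x=V_x\oplus\bigoplus_{F_j\ni x}\xi_j|_x ,
\end{equation}
in which the stabilizer of $\iota(x)$ fixes $V_x$ and rotates each plane
$\xi_j|_x$. Indeed, in a standard chart the characteristic submanifolds through
$\iota(x)$ are coordinate hyperplanes. The stabilizer rotates the corresponding
coordinates independently and fixes the others. Its tangent representation is
therefore the sum of a trivial one and of pairwise non-isomorphic irreducible
planes, and such summands are orthogonal in every invariant metric.

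A {\it structure} will be a continuous family of orthogonal operators
$J_x:E_x\to E_x$, $x\in P$, which satisfy $J_x^2=-1$ and induce the given
orientation of $E$. It {\it respects $o$ at $x$} if, for every facet
$F_j\ni x$, the operator $J_x$ acts on $\xi_j|_x$ as the rotation by $+\pi/2$.

Let $\m J_n$ be the space of orthogonal complex structures on $\m R^{2n}$ that
induce the orientation of the standard basis $e_1,\ldots,e_{2n}$. In a
positively oriented orthonormal frame of $E$, a structure is just a continuous
map to $\m J_n$. For $0\leqslant r\leqslant n$ put
$$
\m J_r=\{J\in\m J_n:\ Je_{2s-1}=e_{2s}\ \text{ for } r<s\leqslant n\}.
$$
Restriction to the span of $e_1,\ldots,e_{2r}$ identifies $\m J_r$ with the
analogous space for $\m R^{2r}$. In particular, $\m J_1=\m J_0$ is a single
point.

\subsection{Positivity and deformation along faces}

\noindent
{\bf Lemma 3.1} {\it Let $D$ be a closed ball of dimension $i$,
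$0\leqslant i\leqslant n$. Every continuous map $f:D\to\m J_n$ with
$f(\partial D)\subset\m J_i$ is homotopic, relative to $\partial D$, to a map
into $\m J_i$.}
\medskip

$\Box$ It is enough to show that if $f(D)\subset\m J_r$ with $r>i$, then $f$
can be deformed into $\m J_{r-1}$ relative to $\partial D$. Since
$\m J_1=\m J_0$, we may assume $r\geqslant2$.

For $J\in\m J_r$, the unit vector $p(J)=Je_{2r-1}\in\m R^{2r}$ is orthogonal to
$e_{2r-1}$. This defines a map
$$
p:\m J_r\to S^{2r-2},\qquad p^{-1}(e_{2r})=\m J_{r-1}.
$$
It is a fiber bundle. Indeed, locally on the sphere we can choose
$g_u\in SO(2r)$, continuous in $u$, which fixes $e_{2r-1}$ and takes $e_{2r}$
to $u$. Then $(u,J)\mapsto g_uJg_u^{-1}$, $J\in\m J_{r-1}$, is a local
trivialization.

The map $p\circ f$ sends $\partial D$ to $e_{2r}$. As $i\leqslant r-1<2r-2$, it
is homotopic relative to $\partial D$ to the constant map $e_{2r}$. Lift this
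to a homotopy of $f$ that is stationary on $\partial D$. The lifted homotopy
ends in $\m J_{r-1}$. $\Box$

\medskip\noindent
{\bf Proposition 3.2} {\it There is a structure that respects $o$ at every
point of $P$.}
\medskip

$\Box$ The bundle $E$ is trivial. Fix a positively oriented orthonormal frame
of $E$ over $P$, and let $J$ be a structure that is constant in this frame. We
go through the faces of $P$ in order of non-decreasing dimension. Let $G$ be
the next face, $i=\dim G$, and suppose that $J$ already respects $o$ on the
union $K$ of the earlier faces. Note that $G\cap K=\partial G$. We deform $J$
so that it respects $o$ on $K\cup G$.

Exactly $n-i$ facets $F_j$ contain $G$. By (\ref{split}) their bundles $\xi_j$
are mutually orthogonal over $G$. Since $G$ is a ball, they are trivial over
$G$, and so is the orthogonal complement of their sum. Hence $E|_G$ has an
orthonormal frame whose last $n-i$ pairs of vectors are positively oriented
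frames of these $\xi_j$. We may take this frame to be positively oriented in
$E$. For $i>0$, reverse its first vector if necessary. For $i=0$, this is
exactly the positivity of $o$.

In the new frame, $J|_G$ is a map $G\to\m J_n$. It sends $\partial G$ into
$\m J_i$, because $J$ respects $o$ on $\partial G$. By Lemma 3.1 we can deform
it into $\m J_i$ relative to $\partial G$. Keeping $J$ fixed over $K$, we get a
homotopy of $J$ over the subcomplex $K\cup G$ of $P$. In the frame fixed at the
start this is a homotopy of maps to $\m J_n$, so the homotopy extension
property extends it to a homotopy of $J$ over all of $P$.

The resulting structure is unchanged over $K$. It also respects $o$ in the
relative interior of $G$, since the only facets through such a point are those
containing $G$. The last face is $P$ itself, so the proposition follows. $\Box$

\subsection{Proof of the main theorem}

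Take $J$ from Proposition 3.2. The operator $J_x$ rotates each plane in
(\ref{split}) and, being orthogonal, preserves $V_x$. So it commutes with the
stabilizer of $\iota(x)$. Therefore the continuous map
$$
T^n\times P\to\op{End}\tau(M),\qquad
(t,x)\mapsto dt\circ J_x\circ(dt)^{-1},
$$
where $dt$ is the differential of the action of $t$ at $\iota(x)$, is constant
on the fibers of $(t,x)\mapsto t\cdot\iota(x)$. The latter is a continuous
surjection of compact Hausdorff spaces $T^n\times P\to M$, hence a quotient
map. We obtain a continuous invariant orthogonal almost complex structure $I$
on $M$ that induces $o$.

It remains to smooth $I$. Choose a smooth field $A$ of skew-symmetric operators
on $\tau(M)$ with $\|A-I\|\leqslant1/2$ everywhere, in the operator norm.
Averaging over $T^n$ preserves these properties, so we may assume that $A$ is
invariant. For $0\leqslant s\leqslant1$ the skew-symmetric operators
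$A_s=(1-s)I+sA$ are within $1/2$ of the orthogonal operator $I$, hence
invertible. Thus $-A_s^2$ is positive definite, and
$$
I_s=A_s(-A_s^2)^{-1/2}
$$
is a path of invariant orthogonal almost complex structures starting at $I$.
Its endpoint $I_1$ is smooth, and by continuity it also induces $o$.
Theorem 1 is proved.

\section{Acknowledgements}

The theorem, the reduction to a section of the orbit map, the splitting
(\ref{split}) and the notion of a structure respecting $o$ are taken from
Kustarev's paper \cite{kustarev}. Lemma 3.1 is a form of the classical
stability property of the spaces $SO(2r)/U(r)$, which he also uses (his
Lemma 3.6). The induction in Proposition 3.2 is modelled on the standard
compression lemma (\cite{hatcher}, Lemma 4.6), with a target subspace that
depends on the face. The contribution of the present paper is the observation
that this induction replaces the whole obstruction argument.

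\begin{thebibliography}{99}

\bibitem{thomas} E. Thomas. Complex structures on real vector bundles //
Amer. J. Math. 89 (1967), 887--908.

\bibitem{davis} M. Davis, T. Januszkiewicz. Convex polytopes, Coxeter orbifolds
and torus actions // Duke Math. J. 62 (1991), 417--451.

\bibitem{panov} T. E. Panov. Hirzebruch genera of manifolds with torus action //
Izv. RAN. Ser. Mat. 65:3 (2001), 123--138.

\bibitem{hatcher} A. Hatcher. Algebraic Topology. Cambridge University Press,
2002.

\bibitem{civan} Y. Civan. Some examples in toric geometry. arXiv:math/0306029.

\bibitem{kustarev} A. Kustarev. Quasitoric manifolds with invariant almost
complex structure. arXiv:0902.0250. See also: Equivariant almost complex
structures on quasitoric manifolds // Proc. Steklov Inst. Math. 266 (2009),
133--141.

\bibitem{ps} M. Poddar, S. Sarkar. A class of torus manifolds with nonconvex
orbit space. arXiv:1109.0798.

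\bibitem{gp} S. Ganguli, M. Poddar. Almost complex structure, blowdowns and
McKay correspondence in quasitoric orbifolds. arXiv:1202.5578.

\bibitem{buchpanov} V. M. Buchstaber, T. E. Panov. Toric Topology. Math. Surveys
and Monographs 204, AMS, 2015.

\end{thebibliography}
\end{document}
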